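# A short proof of the volume comparison theorem for convex-like submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hu, Ma and Zhang proved that if one convex-like submanifold of Minkowski space nests in another, then the inner one has no greater volume. We give a short proof from the definitions, with no smoothness assumption. Each point of the inner submanifold is pushed horizontally outwards until it is null separated from a point of the outer one, and is then sent to that point. Two elementary inequalities show that this map does not decrease distances. The proof works unchanged with any number of time directions, and it needs only one projection of the inner submanifold to be convex.

## 1. Introduction

### Definitions

Fix $n\ge 2$ and $k\ge 1$. Let $\mathbb R^{n,k}=\mathbb R^n\times\mathbb R^k$ carry the quadratic form
$$q(u,t)=|u|^2-|t|^2$$
and the associated bilinear form $\langle\cdot,\cdot\rangle$. Minkowski space is the case $k=1$. The norm $|\cdot|$, the dot product and all Lipschitz conditions are Euclidean.

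A *causal projection* is a surjective linear map $P:\mathbb R^{n,k}\to\mathbb R^n$ with $q\le0$ on $\ker P$. An example is $\pi(u,t)=u$. For $k=1$ these are the projections along timelike or null vectors, up to an affine identification of the target. Note that
$$q(v)>0\iff Pv\neq0\ \text{ for every causal projection }P. \tag{1}$$
Indeed, if $v=(a,b)\ne0$ and $|a|\le|b|$, then $P(u,t)=u-|b|^{-2}(b\cdot t)\,a$ is a causal projection with $Pv=0$.

Following [HMZ], a set $\Gamma\subset\mathbb R^{n,k}$ is *convex-like* if every causal projection $P$ maps it homeomorphically onto the boundary of a convex body $K_P\subset\mathbb R^n$. A convex body is a compact convex set with nonempty interior. Thus $\Gamma$ is compact and $K_P=P(\operatorname{conv}\Gamma)$. Put
$$D(\Gamma)=\{w: Pw\in K_P\text{ for every causal projection }P\},$$
$$\Omega(\Gamma)=\Big\{w:\ \langle L,w\rangle<\max_{y\in\Gamma}\langle L,y\rangle\text{ for every }L\ne0\text{ with }q(L)=0\Big\}.$$
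The set $D(\Gamma)$ is closed and convex, and it contains $\Gamma$. A set *nests in* $\Gamma$ if it lies in $D(\Gamma)$ [HMZ, Definition 5.3]. The set $\Omega(\Gamma)$ is the *acausal interior* of $\Gamma$ [HMZ, 4.3 and 4.4, with $L$ replaced by $-L$].

Call $\Sigma\subset\mathbb R^{n,k}$ a *convex graph* if it is the graph of a $1$-Lipschitz map $\partial K\to\mathbb R^k$, where $K\subset\mathbb R^n$ is a convex body. By (1), $q$ is positive on every chord of a convex-like set. So every convex-like set is a convex graph, over $\partial K_\pi$.

A convex graph has a bi-Lipschitz parametrization $X:\mathbb S\to\Sigma$ by the unit sphere $\mathbb S\subset\mathbb R^n$. To see this, translate so that $0\in\operatorname{int}K$. The gauge $g$ of $K$ is Lipschitz and positive on $\mathbb S$, so $a\mapsto a/g(a)$ is a Lipschitz map onto $\partial K$, with Lipschitz inverse $u\mapsto u/|u|$.

Where $X$ is differentiable, $v\mapsto q(dX_av)$ is a positive semidefinite form on $T_a\mathbb S$. Let $J_X(a)$ be the square root of its determinant in an orthonormal basis, and put $J_X=0$ elsewhere. As in [HMZ, Definition 7.2], the *volume* of $\Sigma$ is
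$$V(\Sigma)=\int_{\mathbb S}J_X\,d\mathcal H^{n-1}.$$
By the change of variables formula, it does not depend on $X$.

### Previous results

Convex-like curves in $\mathbb R^{2,1}$ were first studied in [YMW, YM]. The general notion and the following theorem are due to Hu, Ma and Zhang.

**Theorem A** ([HMZ, Theorem 1.7 and Section 7]). *Let $\Gamma_1,\Gamma_2\subset\mathbb R^{n,1}$ be convex-like. If $\Gamma_1$ lies in the acausal interior of $\Gamma_2$, or more generally nests in $\Gamma_2$, then $V(\Gamma_1)\le V(\Gamma_2)$.*

To my knowledge theirs is the only proof so far. It develops a structure theory for nonsmooth null hypersurfaces, called caps. It then intersects two caps to obtain an intermediate convex-like submanifold, and compares volumes along each cap. The authors note that this method does not extend to $k\ge2$. They announce a proof of that case by deformation and approximation, to appear separately [HMZ, Remark 1.8].

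### What is new

We give a much shorter proof of Theorem A, which yields the following stronger statement.

**Theorem B.** *Let $n\ge2$ and $k\ge1$. Let $\Gamma\subset\mathbb R^{n,k}$ be convex-like and let $\Sigma$ be a convex graph. If $\Sigma\subset D(\Gamma)$, and in particular if $\Sigma\subset\overline{\Omega(\Gamma)}$, then $V(\Sigma)\le V(\Gamma)$.*

Theorem A is the case where $k=1$ and $\Sigma$ is convex-like. The case where $k\ge2$ and $\Sigma$ is convex-like is the announced extension, of which I have seen no proof. The hypothesis on $\Sigma$ is strictly weaker than being convex-like: for $\frac14<a<\frac12$, the curve $(\cos\theta,\sin\theta,a\cos2\theta)$ is a convex graph but is not convex-like [HMZ, Example 3.5(c)].

The proof uses no result of [HMZ]. Section 5 says which ideas come from there. Besides elementary convexity, we use four textbook facts [F, 2.10.44, 3.1.6, 2.9.11, 3.2.5], transferred to $\mathbb S$ by charts.

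* A real-valued Lipschitz function on a subset of $\mathbb S$ has a Lipschitz extension to $\mathbb S$.
* A Lipschitz map is differentiable almost everywhere.
* Almost every point of a measurable set is a density point of that set.
* (Area formula.) If $F:\mathbb S\to\mathbb R^n$ is Lipschitz with Euclidean Jacobian $\operatorname{Jac}F$, the set $E\subset\mathbb S$ is Borel, and $h\ge0$ is Borel, then
$$\int_E (h\circ F)\operatorname{Jac}F\,d\mathcal H^{n-1}=\int_{F(E)}h(b)\,\#\big(E\cap F^{-1}(b)\big)\,d\mathcal H^{n-1}(b).$$

From now on $\Gamma$ is convex-like and $D=D(\Gamma)$.

## 2. The boundary of $D$

**Lemma 1.** *The set $D$ has nonempty interior. For every $z\in\partial D$ there is $y\in\Gamma$ such that $L=y-z$ satisfies $q(L)=0$ and*
$$\langle L,y\rangle=\langle L,z\rangle=\max_{w\in D}\,\langle L,w\rangle. \tag{2}$$
*The case $L=0$ is allowed.*

*Proof.* Let $c$ be a relative interior point of $\operatorname{conv}\Gamma$. A linear map sends the relative interior of a convex set to the relative interior of its image [R, Theorem 6.6]. Hence $Pc\in\operatorname{int}K_P$ for every causal projection $P$.

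Let $w\in D$, $y\in\Gamma$ and $0<s\le1$. Every causal projection $P$ sends $(1-s)w+sc$ into $\operatorname{int}K_P$ and sends $y$ into $\partial K_P$. So $q\big((1-s)w+sc-y\big)>0$ by (1). Taking $s=1$, and then letting $s\to0$, we get
$$q(c-y)>0,\qquad q(w-y)\ge0\qquad(w\in D,\ y\in\Gamma). \tag{3}$$

Next, suppose that $z\in D$ and $q(z-y)>0$ for all $y\in\Gamma$. We claim that $z\in\operatorname{int}D$. Since $\Gamma$ is compact, the same strict inequalities hold for all points of some ball $B$ about $z$. By (1), for every causal projection $P$ the set $P(B)$ misses $P(\Gamma)=\partial K_P$. This set is connected and contains $Pz\in K_P$, so it lies in $K_P$. Thus $B\subset D$, as claimed. In particular $c\in\operatorname{int}D$.

Now let $z\in\partial D$. By the claim and (3), there is $y\in\Gamma$ such that $L=y-z$ has $q(L)=0$. This is the first equality in (2). For $w\in D$ and $0<s\le1$, apply (3) to the point $z+s(w-z)$ of $D$:
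$$0\le q\big(s(w-z)-L\big)=s^2q(w-z)-2s\langle L,w-z\rangle .$$
Dividing by $s$ and letting $s\to0$ gives $\langle L,w\rangle\le\langle L,z\rangle$. ∎

The next corollary serves only to relate the two forms of the hypothesis in Theorem B.

**Corollary 2.** $\overline{\Omega(\Gamma)}\subset D$.

*Proof.* Let $p\notin D$. The union of the rays from $p$ through points of $\Gamma$ is a locally Lipschitz image of the $n$-dimensional set $\mathbb S\times[0,\infty)$. It therefore has measure zero in $\mathbb R^{n+k}$, and we can choose $c\in\operatorname{int}D$ outside it.

The open segment from $c$ to $p$ meets $\partial D$ at a point $z\notin\Gamma$. So the null vector $L$ that Lemma 1 gives at $z$ is nonzero. Since $c$ is an interior point, (2) gives $\langle L,c\rangle<\langle L,z\rangle$. Hence $\langle L,p\rangle>\langle L,z\rangle=\max_\Gamma\langle L,\cdot\rangle$, and $p\notin\Omega(\Gamma)$. Thus $\Omega(\Gamma)$ lies in the closed set $D$. ∎

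## 3. An expanding map

**Proposition 3.** *Let $\Sigma\subset\operatorname{int}D$ be a convex graph. There are $\varepsilon>0$ and a map $\phi:\Sigma\to\Gamma$, not necessarily continuous, such that*
$$q\big(\phi(x)-\phi(x')\big)\ \ge\ q(x-x')+\varepsilon|x-x'|^2\qquad(x,x'\in\Sigma). \tag{4}$$

*Proof.* Let $\Sigma$ be a graph over $\partial K$. By compactness, choose $\varepsilon>0$ such that $((1+\varepsilon)u,t)\in D$ for all $(u,t)\in\Sigma$.

Given $x=(u,t)\in\Sigma$, choose an outer unit normal $\nu$ of a supporting hyperplane of $K$ at $u$. Since $\pi(D)\subset K_\pi$ is bounded, there is $s\ge0$ with
$$z=\big((1+\varepsilon)u+s\nu,\ t\big)\in\partial D .$$
Let $y=z+L\in\Gamma$ be given by Lemma 1, and put $\phi(x)=y$. Primes will denote the same objects for a second point $x'$.

*From $x$ to $z$.* We have $\nu\cdot(u-u')\ge0$ and $\nu'\cdot(u'-u)\ge0$. Hence $(s\nu-s'\nu')\cdot(u-u')\ge0$, and
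$$q(z-z')=\big|(1+\varepsilon)(u-u')+s\nu-s'\nu'\big|^2-|t-t'|^2\ \ge\ q(x-x')+2\varepsilon|u-u'|^2 .$$
Also $2|u-u'|^2\ge|x-x'|^2$, because $|t-t'|\le|u-u'|$.

*From $z$ to $y$.* Factoring a difference of squares gives
$$q(y-y')-q(z-z')=\big\langle L,\ y+z-y'-z'\big\rangle+\big\langle L',\ y'+z'-y-z\big\rangle . \tag{5}$$
All four points lie in $D$. By (2), the function $\langle L,\cdot\rangle$ attains its maximum over $D$ at both $y$ and $z$, so the first term is nonnegative. By symmetry, so is the second.

Together the two steps give (4). ∎

## 4. Proof of Theorem B

By Corollary 2 it suffices to treat $\Sigma\subset D$. Fix $c\in\operatorname{int}D$. For $0<\lambda<1$, the convex graph $c+\lambda(\Sigma-c)$ lies in $\operatorname{int}D$ and has volume $\lambda^{n-1}V(\Sigma)$. Letting $\lambda\to1$, we see that we may assume $\Sigma\subset\operatorname{int}D$.

Take $\phi$ from Proposition 3, and take bi-Lipschitz parametrizations $X:\mathbb S\to\Sigma$ and $Y:\mathbb S\to\Gamma$. Since $q(x-x')\ge0$, inequality (4) gives $|\phi(x)-\phi(x')|^2\ge\varepsilon|x-x'|^2$. So $\phi$ is injective, and
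$$F=X^{-1}\circ\phi^{-1}\circ Y$$
is a Lipschitz map from a subset of $\mathbb S$ onto $\mathbb S$. Let $E$ be the closure of that subset, and extend $F$ coordinatewise to a Lipschitz map $\mathbb S\to\mathbb R^n$. By (4) and continuity, $F(E)=\mathbb S$ and
$$0\le q\big(X(F(b))-X(F(a))\big)\le q\big(Y(b)-Y(a)\big)\qquad(a,b\in E). \tag{6}$$

Almost every $a\in E$ is a density point of $E$ at which $F$ and $Y$ are differentiable. Fix such a point. Every unit vector $v\in T_a\mathbb S$ is a limit of vectors $(b_j-a)/|b_j-a|$ with $b_j\in E$ and $b_j\to a$. Otherwise $E$ would miss an open cone near $a$, and $a$ would not be a density point. As $F(E)=\mathbb S$, it follows that $dF_a$ maps $T_a\mathbb S$ into $T_{F(a)}\mathbb S$.

Suppose that $X$ is differentiable at $F(a)$. Put $b=b_j$ in (6), divide by $|b_j-a|^2$ and pass to the limit:
$$0\le q\big(dX_{F(a)}\,dF_a\,v\big)\le q(dY_a\,v)\qquad(v\in T_a\mathbb S).$$
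The determinant is monotone on positive semidefinite forms, so
$$J_X(F(a))\operatorname{Jac}F(a)\le J_Y(a).$$
This also holds if $X$ is not differentiable at $F(a)$, since the left side is then zero. Because $F(E)=\mathbb S$, the area formula now gives
$$V(\Sigma)=\int_{\mathbb S}J_X\ \le\ \int_E(J_X\circ F)\operatorname{Jac}F\ \le\ \int_EJ_Y\ \le\ V(\Gamma).\qquad∎$$

## 5. Relation to the earlier proof

Two ideas come from [HMZ]. The first is to move points along null lines to obtain a map that does not decrease distances (their Lemma 7.3). The second is to apply the area formula to the inverse map, differentiating at density points (their Theorem 7.5). Section 4 follows that argument. The step from $x$ to $z$ is the classical fact that nearest-point projection onto a convex body is $1$-Lipschitz, read backwards. The factorization (5) is the one behind Minty's correspondence between monotone and nonexpansive maps [M].

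The simplification comes from combining (5) with Lemma 1. The computation in [HMZ, Lemma 7.3] needs $\langle L,L'\rangle\le0$, which holds for null vectors in the same half of the Minkowski light cone. It therefore applies to one cap at a time, so a third convex-like submanifold must be built to pass between a future cap and a past cap. Identity (5) needs no sign for $\langle L,L'\rangle$, because $L$ is normal to $D$ at both ends of the segment $[z,y]$. It applies to all of $\partial D$ at once, and for every $k$.

As a result, the following parts of the earlier proof are no longer needed:

* the construction of null roofs at every point of $\Gamma$ (Theorem 3.8);
* the uniform spacelikeness theorem (Theorem 3.11), whose role is played by the factor $1+\varepsilon$;
* the theory of towers and caps, including the two intersection theorems (Theorems 4.11 and 4.12, the second of which uses invariance of domain) and the division of a cap into inner and outer parts;
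* the intermediate submanifold (Proposition 5.6);
* the extension theorem for sphere-valued Lipschitz maps (Appendix A).

## References

[F] H. Federer, *Geometric Measure Theory*, Grundlehren der mathematischen Wissenschaften 153, Springer, 1969.

[HMZ] B. Hu, X. Ma and D. Zhang, *Convex-like submanifolds, caps and a volume comparison theorem*, arXiv:2610.31332 (2026).

[M] G. J. Minty, *Monotone (nonlinear) operators in Hilbert space*, Duke Math. J. 29 (1962), 341–346.

[R] R. T. Rockafellar, *Convex Analysis*, Princeton University Press, 1970.

[YM] N. Ye and X. Ma, *Closed strong spacelike curves, Fenchel theorem and Plateau problem in the 3-dimensional Minkowski space*, Chinese Ann. Math. Ser. B 40 (2019), 217–226.

[YMW] N. Ye, X. Ma and D. Wang, *The Fenchel-type inequality in the 3-dimensional Lorentz space and a Crofton formula*, Ann. Global Anal. Geom. 50 (2016), 249–259.
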